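# A short counting proof of the pattern thresholds for permutations with a given number of inversions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bevan and Threlfall found the thresholds at which a consecutive, classical or vincular pattern appears in, and disappears from, a uniformly random permutation of $[n]$ with $m$ inversions. We give a short elementary proof of all three theorems at once, including the limiting probability at the threshold for consecutive patterns. It uses one operation, rearranging the entries in an interval of positions, and one double count. The same argument proves their conjecture that a pattern is present throughout the range between its two thresholds.

## 1. Introduction

Let $M=\binom n2$, and let $\sigma_{n,m}$ be chosen uniformly among the permutations of $[n]$ with exactly $m$ inversions. We write $f\ll g$ if $f/g\to0$, and $f\sim g$ if $f/g\to1$, as $n\to\infty$.

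A (vincular) *pattern* of length $k$ is a permutation $\pi$ of $[k]$ together with a set $B\subseteq[k-1]$ of *bonds*. A permutation $\sigma$ *contains* $\pi$ if there are positions $i_1<\dots<i_k$ such that $\sigma(i_1),\dots,\sigma(i_k)$ have the same relative order as $\pi$, and $i_{j+1}=i_j+1$ for each $j\in B$. The pattern is *classical* if $B=\emptyset$ and *consecutive* if $B=[k-1]$.

Cut $\pi$ after each position $j\in[k-1]\setminus B$ for which $\{\pi(1),\dots,\pi(j)\}=[j]$. The resulting pieces, with their bonds, are the *supercomponents* of $\pi$. Let $s$ be the greatest number of inversions in a supercomponent. For a consecutive pattern, $s=\operatorname{inv}(\pi)$. For a classical pattern, the supercomponents are the sum-indecomposable components. Define $s'$ in the same way for the complement $\bar\pi(i)=k+1-\pi(i)$, which has the same bonds.

Throughout, $\pi$ is fixed and
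$$P=\mathbb P[\sigma_{n,m}\text{ contains }\pi].$$

### Previous results

The following statement combines the three main theorems of [2].

**Theorem A** (Bevan and Threlfall [2, Theorems 1–3]). *Suppose $s\ge1$.*

* *(a) If $m\ll n^{1-1/s}$, then $P\to0$.*
* *(b) If $n^{1-1/s}\ll m\ll n$, then $P\to1$. For consecutive $\pi$, this holds whenever $n^{1-1/s}\ll m\ll n^{1+1/k}$.*
* *(c) If $\pi$ is consecutive and $m\sim an^{1-1/s}$ for a constant $a>0$, then $P\to1-e^{-a^s}$ when $s\ge2$, and $P\to1$ when $s=1$.*

*The same statements hold with $(M-m,s')$ in place of $(m,s)$.*

(In the disappearance half of [2, Theorem 1], the side conditions printed as $s=1$ and $s>1$ should read $s'=1$ and $s'>1$.)

The proof in [2] passes from permutations to inversion sequences, then to uniform random compositions, and then to compositions with independent geometric terms. From the companion paper [3] it imports the pattern thresholds and Poisson limit for the geometric model, two theorems transferring results between models, and a bound on the largest term. It also uses a shift bijection and Euler's pentagonal number theorem. Classical patterns need a further pigeonhole argument and a variance calculation, and the details for vincular patterns are left to the reader. Threlfall's thesis [5] also proceeds through compositions. I know of no other proof.

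That method does not reach the middle range of $m$. Bevan and Threlfall conjecture that $P\to1$ for a consecutive pattern everywhere between its two thresholds [2, Conjecture 21]. For classical patterns and $m\sim an^2$ with $0<a<\frac12$, they note that $P\to1$ follows from the limit shapes of Kenyon, Král', Radin and Winkler [4].

### What is new

We prove Theorem A by counting permutations directly. There is no auxiliary random model and no result is imported from [2] or [3]. Parts (a) and (b) follow from one estimate, valid for all three kinds of pattern.

**Theorem B.** *For $1\le m\le M/2$, put*
$$p=\min(1,m/n),\qquad \lambda=np^s .$$
*There is a constant $C$, depending only on $\pi$, such that*
$$1-\frac C\lambda\;\le\;P\;\le\;C\lambda .$$

For $s\ge1$ we have $\lambda=\min\{n,(m/n^{1-1/s})^s\}$. The ranges in (a) and (b) lie below $M/2$ for large $n$, and the case $m=0$ is trivial. So Theorem B implies (a) and (b). Part (c) is proved in Section 5.

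The complement of $\sigma_{n,m}$ is distributed as $\sigma_{n,M-m}$, and $\sigma$ contains $\pi$ exactly when $\bar\sigma$ contains $\bar\pi$. This gives the last sentence of Theorem A. Applying Theorem B to $\pi$ when $m\le M/2$, and to $\bar\pi$ otherwise, also proves the conjecture, for every vincular pattern.

**Corollary C.** *If $m\gg n^{1-1/s}$ and $M-m\gg n^{1-1/s'}$, then $P\to1$. If $s=0$ or $s'=0$, the corresponding hypothesis is omitted.*

The main new step is the injection in Lemma 2, a switching argument. It plants a pattern without trying to preserve the number of inversions. Lemma 1 bounds the cost of the change.

### Conventions

From now on $1\le m\le M/2$. By enlarging $C$, we may assume that $n\ge\max(5,2k^2)$. Implied constants depend only on $\pi$, and in Section 5 also on the order $r$ of a moment.

A *window* is an interval of positions. Its *type* in $\sigma$ is the permutation giving the relative order of its entries. Any position outside a window lies to the left of all of it or to the right of all of it. Hence:

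> Rearranging the entries of a window from type $\tau$ to type $\beta$ changes the total number of inversions by exactly $\operatorname{inv}(\beta)-\operatorname{inv}(\tau)$.

## 2. A double count

Let $I(t)$ be the number of permutations of $[n]$ with $t$ inversions, so that $I(t)=0$ unless $0\le t\le M$. Taking complements shows that $I(t)=I(M-t)$.

The *inversion sequence* of $\sigma$ has terms $e_j=|\{i<j:\sigma(i)>\sigma(j)\}|$. This is the standard bijection between permutations of $[n]$ with $t$ inversions and integer sequences $(e_1,\dots,e_n)$ with $0\le e_j<j$ and sum $t$.

**Lemma 1.** *For every $t\ge1$,*
$$(n-t)\,I(t-1)\;\le\;t\,I(t)\;\le\;(n+t)\,I(t-1).\tag{1}$$
*Consequently, for every integer $d\ge0$,*
$$I(m+d)\le(2/p)^d\,I(m),\qquad I(m-d)\le(4p)^d\,I(m).\tag{2}$$

*Proof.* A *move* takes an inversion sequence with sum $t-1$ to one with sum $t$ by raising one term by $1$. Its *weight* is the new value of that term. (These are the Pólya urn weights, used for compositions in [3, Section 2.2].)

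The moves into a given sequence have total weight $t$. The moves out of a given sequence $e$ have total weight at most $\sum_j(e_j+1)<n+t$. They have total weight at least $n-t$, because every term with $j>t$ satisfies $e_j\le t-1<j-1$ and so can be raised. Summing the weights of all moves in these two ways gives (1).

For $t>m$, (1) gives $I(t)\le(1+n/m)I(t-1)\le(2/p)I(t-1)$. This proves the first bound in (2).

For the second bound, it suffices to show that $I(t-1)\le4p\,I(t)$ for $1\le t\le m$. If $m\le n/2$, this follows from (1), since $t/(n-t)\le2p$. Otherwise $p>\frac12$. Then $u=M-t+1$ exceeds $M/2\ge n$, so (1) gives
$$I(t-1)=I(u)\le2I(u-1)=2I(t)\le4p\,I(t).\qquad\square$$

## 3. The lower bound in Theorem B

**Lemma 2 (planting).** *Let $\beta$ be a permutation of length $\ell\le k$ with $b$ inversions, and let $W_1,\dots,W_N$ be disjoint windows of length $\ell$. The probability that none of them has type $\beta$ in $\sigma_{n,m}$ is $O\big(1/(Np^b)\big)$.*

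*Proof.* Let $A$ be the set of permutations with $m$ inversions in which no $W_i$ has type $\beta$. Given $\sigma\in A$ and $i\in[N]$, let $\tau$ be the type of $W_i$ in $\sigma$. Form $\sigma^*$ by rearranging $W_i$ to have type $\beta$.

The map $(\sigma,i)\mapsto(\sigma^*,\tau)$ is injective. Indeed, $W_i$ is the only one of the $N$ windows that has type $\beta$ in $\sigma^*$, and restoring its type to $\tau$ recovers $\sigma$. Since $\sigma^*$ has $m+b-\operatorname{inv}(\tau)$ inversions, (2) and $p\le1$ give
$$N|A|\;\le\sum_{\tau\in S_\ell}I\big(m+b-\operatorname{inv}(\tau)\big)\;=\;O(p^{-b})\,I(m).\qquad\square$$

We now show that $1-P=O(1/\lambda)$. Let $h=\lfloor n/(2k)\rfloor$.

*Case $m>h$.* Here $p\ge1/(2k)$. A window of type $\pi$ is an occurrence of $\pi$, whatever the bonds. Lemma 2, with $\beta=\pi$ and $N=\lfloor n/k\rfloor$, gives $1-P=O(1/n)$. This suffices because $\lambda\le n$.

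*Case $m\le h$.* Let $\beta_1,\dots,\beta_q$ be the supercomponents of $\pi$, from left to right. As in [2], we look for them in separate zones. We take
$$Z_j=\{(2j-2)h+1,\dots,(2j-1)h\},\qquad 1\le j\le q,$$
which lie in $[n]$ because $q\le k$. Each $Z_j$ holds $\lfloor h/k\rfloor$ disjoint windows of the same length as $\beta_j$, and $\operatorname{inv}(\beta_j)\le s$. By Lemma 2, with probability $1-O(1/(np^s))$ every $Z_j$ contains a window of type $\beta_j$.

No inversion joins two different zones. Indeed, if positions $x<y$ form an inversion, then each position between them forms an inversion with $x$ or with $y$, so $y-x\le m\le h$. But positions in different zones are more than $h$ apart. Every bond of $\pi$ lies within a supercomponent, so the $q$ windows together form an occurrence of $\pi$. $\square$

## 4. The upper bound in Theorem B

**Lemma 3 (sorting).** *Take disjoint windows of total length $L$ and prescribe a type for each. Suppose these types have $t$ inversions in total. The probability $Q$ that all the windows have their prescribed types in $\sigma_{n,m}$ satisfies*
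$$\frac{I(m-t)}{I(m)}-L(4p)^{t+1}\;\le\;Q\;\le\;\frac{I(m-t)}{I(m)}\;\le\;(4p)^t .$$

*Proof.* Sort each window into increasing order. This is a bijection from the permutations being counted onto the permutations with $m-t$ inversions that have no descent inside any of the windows.

Among the $I(m-t)$ permutations with $m-t$ inversions, at most $I(m-t-1)$ have a descent at any given position, as we see by swapping the two entries. So the count lies between $I(m-t)-L\,I(m-t-1)$ and $I(m-t)$. Divide by $I(m)$ and apply (2). $\square$

We now show that $P=O(\lambda)$. If $p>1/32$, then $\lambda\ge32^{-s}$ and there is nothing to prove. So assume $p\le1/32$.

Suppose $\sigma$ contains $\pi$. Then it has an occurrence of a supercomponent $\beta$ with $s$ inversions and length $\ell\le k$. Consider the shortest window containing this occurrence. Let $w$ be its length and $t$ the number of inversions inside it. We claim that
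$$t\ge s+(w-\ell).\tag{3}$$

The argument is that of [2, Proposition 14]. Let $x$ be one of the $w-\ell$ entries of the window that are not in the occurrence. It lies between the $j$th and $(j+1)$th entries of the occurrence for some $j$, so $j$ is not a bond of $\beta$. If $x$ formed no inversion with the occurrence, then the first $j$ entries would be smaller than $x$ and the rest larger. Then $\pi$ would have been cut at this place inside $\beta$, a contradiction. So each such $x$ contributes a further inversion, which proves (3).

Thus, for some $t\ge s$, the permutation $\sigma$ has a window with exactly $t$ inversions and length at most $t+k$. There are fewer than $2^{2t+k+1}$ possible types for such a window. To see this, write each term $e_j$ of the type's inversion sequence as $e_j$ ones followed by a zero. This encodes the type as a binary word of length at most $2t+k$.

A window has at most $n$ possible starting positions, so Lemma 3 gives
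$$P\;\le\;\sum_{t\ge s}n\,2^{2t+k+1}(4p)^t\;=\;2^{k+1}n\sum_{t\ge s}(16p)^t\;\le\;2^{k+2}\,16^s\,\lambda .$$
This completes the proof of Theorem B. $\square$

## 5. At the threshold: proof of Theorem A(c)

Let $\pi$ be consecutive with $s\ge1$ inversions, and let $m\sim an^{1-1/s}$. Then $p=m/n$ for large $n$, with $p\to0$ and $\lambda\to a^s$. Let $X$ be the number of windows of type $\pi$ in $\sigma_{n,m}$, so that $P=\mathbb P[X>0]$.

By (1), $I(u-1)/I(u)\sim u/n$ uniformly for $1\le u\le m$. Hence $I(m-t)/I(m)\sim p^t$ if $t=1$, or if $t$ is fixed and $m\to\infty$. In either case, for fixed $L$, Lemma 3 gives
$$Q\sim p^t,\quad\text{uniformly in the positions of the windows.}\tag{4}$$

*Case $s=1$.* By (4), $\mathbb EX\sim np=m$. Each occurrence of $\pi$ has a descent at the same offset from its start, so different occurrences give different descents. Hence $X\le m$, and $P\ge\mathbb EX/m\to1$.

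*Case $s\ge2$.* Now $m\to\infty$. Fix $r\ge1$. The factorial moment $\mathbb E[X(X-1)\cdots(X-r+1)]$ is the sum, over ordered $r$-tuples of distinct windows of length $k$, of the probability that all of them have type $\pi$.

There are $(1+o(1))n^r$ tuples of pairwise disjoint windows. By (4), they contribute $(1+o(1))n^rp^{rs}$, which tends to $a^{sr}$.

In any other tuple, merge overlapping windows to obtain $c<r$ disjoint windows of length at most $rk$, called *clusters*. For each $c$ there are $O(n^c)$ such tuples. If all $r$ windows have type $\pi$, then every cluster contains at least $s$ inversions. Some cluster contains at least $s+1$: when two occurrences overlap, the last descent of the later one is to the right of the last descent of the earlier one, so it does not lie inside the earlier one.

The clusters have boundedly many possible types. So by Lemma 3, each such tuple contributes $O(p^{cs+1})$. The total for each $c$ is $O(n^cp^{cs+1})=O(\lambda^cp)$, which tends to $0$.

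We conclude that $\mathbb E\binom Xr\to a^{sr}/r!$ for every $r$. By the Bonferroni inequalities, the partial sums of $\sum_{r\ge0}(-1)^r\,\mathbb E\binom Xr$ are alternately upper and lower bounds for $\mathbb P[X=0]$. Let $n\to\infty$ in each partial sum, and then let the number of terms tend to infinity, as in the usual Poisson sieve [1, Section 8.3]. This gives $\mathbb P[X=0]\to e^{-a^s}$, so $P\to1-e^{-a^s}$.

This completes the proof of Theorem A. $\square$
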